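\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Uu}{\mathcal U}
\renewcommand{\phi}{\varphi}

\title[The local normal form for transductions]{A short proof of the local normal form for first-order transductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local normal form theorem of Braunfeld, Ne\v set\v ril, Ossona de Mendez, and Siebertz states that every first-order transduction of graphs is subsumed by a copy operation, followed by an immersive (that is, strongly local) transduction, followed by a perturbation. We give a short proof that relies on no other result. Gaifman's locality theorem and the Feferman--Vaught theorem are replaced by a single induction on formulas, in which a quantifier is handled by adding a few colors and applying the triangle inequality.
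\end{abstract}

\maketitle

\part*{Introduction}

A family of maps is often best understood by factoring its members into maps of a few simple kinds. First-order transductions, which encode graphs in other graphs by coloring vertices and evaluating formulas, admit such a factorization. After copying, it is enough to apply a formula that joins only nearby vertices and inspects only their surroundings, and then to complement the adjacency inside a bounded number of sets. This \emph{local normal form} first appeared in \cite{NOS22}. It is the central tool of the study of the transduction quasi-order by Braunfeld, Ne\v set\v ril, Ossona de Mendez, and Siebertz \cite[Theorem~5.3]{BNOS25}, and it underlies later non-transducibility results such as \cite{GPP25}.

The proof in \cite{BNOS25} puts the edge formula in Gaifman normal form \cite{Gai82}, replaces the basic local sentences by colors, and splits the remaining formula on distant pairs using the Feferman--Vaught theorem \cite{FV59}. The related statement in \cite{GGK20} is also drawn from Gaifman's theorem. Most of the work therefore lies in the proof of that theorem, whose delicate point is to decide whether a vertex of a given type exists far from the vertices already chosen. This is traditionally done by counting scattered sets. Such counting is still present in the recent simplified proofs of rank-preserving locality theorems by Grohe and Schweikardt \cite{GS26} and by Dreier and Toru\'nczyk \cite{DT26}. The latter goes through a separation lemma, a Vitali-type clustering lemma, and a comparison of the number of clusters with the size of a maximal scattered set. Other proofs of locality use ultraproducts \cite{Dit13}.

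In this paper, we observe that the counting is unnecessary for transductions, which may choose their own colors. Suppose that $k$ vertices have been chosen. If the vertices of some type cannot be covered by $k$ balls of radius $r$, then one of them is far from all the chosen vertices. If they can be covered, then we record one cover with $k$ colors, which cuts the type into pieces of diameter at most $2r$. This dichotomy lets one short induction (Lemma~\ref{lem:main}) do the work of both cited theorems. The lemma is weaker than Gaifman's theorem, as it adds colors and says nothing about sentences, but it gives the normal form in full.

We have not found this covering argument elsewhere. The framework around it is borrowed. Separating near from far witnesses, with geometrically decreasing radii, goes back to Gaifman, and our radius $4^q$ has the same base as in the shrinking games of Keisler and Lotfallah \cite{KL04}. Comparing two tuples of one structure is the usual notion of Gaifman-locality \cite{Lib04}. Decompositions of tuples into mutually distant groups occur in \cite{GPPT22,GS26,DT26}. Auxiliary unary predicates are used in the locality theorem of \cite{GKS17}, and a bounded number of guessed vertices in that of \cite{SB99}. Finally, recording global information by coloring all vertices, and correcting distant pairs by subset complementations, are ideas of \cite{NOS22,BNOS25}.

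The paper has two parts. Part~\ref{part:prelim} fixes the notation. Part~\ref{part:trans} recalls the definition of transductions, proves the main lemma, and deduces the normal form (Theorem~\ref{thm:normal}).

\part{Preliminaries}\label{part:prelim}

\section{Graph theory}

Graphs are finite, undirected, and loopless, and $[k]=\{1,\dots,k\}$. The \emph{ball} of radius $r$ around a vertex consists of the vertices at distance at most $r$ from it. For a tuple $\bar a$ of vertices of $G$, we write $B_r^G(\bar a)$ for the subgraph induced by the union of the balls of radius $r$ around the entries of $\bar a$. To \emph{flip} a pair of distinct vertices is to change it from an edge to a non-edge or conversely. To \emph{complement} a set of vertices is to flip all the pairs inside it.

\section{Model theory}

\subsection{Basic model theory}
Let $\Uu$ be a finite set of unary relation symbols, called \emph{colors}. A \emph{$\Uu$-colored graph} is a graph with a set of vertices for each color; these sets may overlap. An \emph{expansion} adds colors and changes nothing else. Formulas are built from the atoms $E(x,y)$, $x=y$, and $U(x)$ for $U\in\Uu$, using $\neg$, $\wedge$, and $\exists$. For fixed $r$, the condition $\dist(x,y)\le r$ is expressed by a formula. Two tuples \emph{agree} on a formula if both satisfy it or neither does.

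\subsection{Locality}
A formula $\phi$ with free variables $\bar x$ is \emph{$r$-local} if, for all colored graphs $G$ and tuples $\bar a$,
\[
G\models\phi(\bar a)\quad\iff\quad B_r^G(\bar a)\models\phi(\bar a).
\]
It is \emph{strongly $r$-local} if it also implies that any two of its free variables are at distance at most $r$. It is \emph{strongly local} if this holds for some $r$. Atoms are $0$-local, and $\dist(x,y)\le r$ is $r$-local.

\begin{fact}\label{fact:local}
An $r$-local formula is $r'$-local for all $r'\ge r$, and Boolean combinations of $r$-local formulas are $r$-local. If $\tau$ is $r$-local, then $\exists z\,(\dist(x,z)\le s\wedge\tau)$ is $(r+s)$-local.
\end{fact}

\begin{proof}
If an induced subgraph $F$ of $G$ contains $B_r^G(\bar a)$, then $B_r^F(\bar a)=B_r^G(\bar a)$. Hence an $r$-local formula has the same value at $\bar a$ in $F$ and in $G$. This gives the first two assertions. For the third, let $F$ be induced by the balls of radius $r+s$ around the free variables. The vertices within distance $s$ of $x$ are the same in $F$ and in $G$. For each such value of $z$, the graph $F$ contains the balls of radius $r$ around the free variables of $\tau$.
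\end{proof}

\part{Transductions}\label{part:trans}

\section{Definition}

We use the definitions of \cite{BNOS25}. The \emph{copy operation} $\mathsf C_k$ takes $k$ disjoint copies of a graph and turns the copies of each vertex into a clique. The \emph{coloring operation} $\Gamma_\Uu$ sends a graph to the set of its $\Uu$-colored expansions. A \emph{simple interpretation} $\mathsf I=(\nu(x),\eta(x,y))$ is a pair of formulas, with $\eta$ symmetric and anti-reflexive. It sends a colored graph to the graph on the vertices satisfying $\nu$ whose edges are the pairs satisfying $\eta$.

A \emph{transduction} is a composition $\mathsf I\circ\Gamma_\Uu\circ\mathsf C_k$, so it sends each graph to a set of graphs. It is \emph{non-copying} if $k=1$. It is \emph{immersive} if it is non-copying and both formulas of $\mathsf I$ are strongly local. A \emph{subset complementation} is the transduction that complements an arbitrarily chosen set of vertices, and a \emph{perturbation} is a composition of a fixed number of subset complementations. We say that $\mathsf T'$ \emph{subsumes} $\mathsf T$, and write $\mathsf T\le\mathsf T'$, if $\mathsf T(G)\subseteq\mathsf T'(G)$ for every graph $G$.

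\section{Matched tuples}

The following relation is the invariant of our induction.

\begin{defi}
Let $\Phi$ be a set of formulas with free variables among $x_1,\dots,x_k$. Two $k$-tuples $\bar a,\bar b$ of vertices of the same colored graph are \emph{$(\Phi,r)$-matched} if the variables $x_1,\dots,x_k$ can be partitioned into \emph{blocks} so that
\begin{itemize}
\item[(M1)] if $x_i$ and $x_j$ are in different blocks, then $\dist(a_i,a_j)>r$ and $\dist(b_i,b_j)>r$;
\item[(M2)] $\bar a$ and $\bar b$ agree on every formula of $\Phi$ whose free variables lie in a single block.
\end{itemize}
\end{defi}

This relation is symmetric, and it becomes more restrictive when $\Phi$ grows.

\begin{lem}\label{lem:main}
Let $k\ge1$, and let $\phi(x_1,\dots,x_k)$ be a formula of $\Uu$-colored graphs with quantifier rank at most $q$. There is a finite set $\Phi$ of $4^q$-local formulas, with free variables among $x_1,\dots,x_k$ and possibly using new colors, with the following property. Every $\Uu$-colored graph has an expansion by these colors in which any two $(\Phi,4^q)$-matched tuples agree on $\phi$.
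\end{lem}

\begin{proof}
We use induction on $\phi$. For an atom, take $\Phi=\{\phi\}$. If its variables lie in one block, then (M2) applies; otherwise it is false at both tuples by (M1). For a negation, keep the same set and expansion. For a conjunction, give the two conjuncts disjoint sets of new colors, take the union of their sets of formulas, and perform both expansions.

Now let $\phi=\exists z\,\psi(\bar x,z)$, where $z$ is not among $\bar x$. Put $r=4^{q-1}$, and let $\Psi$ be the set of $r$-local formulas given by induction for $\psi$. Take new colors $P_1,\dots,P_k$. Let $\Phi$ consist of the formulas of $\Psi$ in which $z$ is not free, together with all formulas
\begin{equation}\label{eq:step}
\exists z\,\bigl(\dist(x_i,z)\le s\ \wedge\ \tau\bigr),\qquad i\in[k],\quad s\in\{r,3r\},
\end{equation}
where $\tau$ is a conjunction, without repetitions, of members of $\Psi$, negations of members of $\Psi$, and atoms $P_j(z)$. The set $\Phi$ is finite, and its members are $4r$-local by Fact~\ref{fact:local}.

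Given a $\Uu$-colored graph, first take the expansion provided for $\psi$. Divide the vertices into \emph{classes}, two vertices being in the same class if they agree on all formulas of $\Psi$ with no free variable other than $z$. For each class $C$ that can be covered by $k$ balls of radius $r$, fix one such cover, and give color $P_j$ to the vertices of $C$ in the $j$th ball. No other vertex gets these colors. Thus, for every class $C$ and every $j$,
\begin{equation}\label{eq:diam}
\text{any two vertices of $C\cap P_j$ are at distance at most $2r$.}
\end{equation}

Let $\bar a,\bar b$ be $(\Phi,4r)$-matched, and fix blocks witnessing this. We show that for every vertex $c$ there is a vertex $d$ such that $\bar ac$ and $\bar bd$ are $(\Psi,r)$-matched. By induction it follows that $\phi(\bar a)$ implies $\phi(\bar b)$, and the converse holds by symmetry. We keep the old blocks and only have to place $z$. Conditions (M1) and (M2) are inherited wherever $z$ is not involved.

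\smallskip
\emph{Case 1: $\dist(a_i,c)\le 3r$ for some $i$.}
Let $X$ be the block of $x_i$. Let $\tau$ record the truth values at $\bar ac$ of all formulas of $\Psi$ with free variables in $X\cup\{z\}$. Formula \eqref{eq:step}, with this $\tau$ and $s=3r$, has its free variables in $X$. It holds at $\bar a$, hence at $\bar b$. Let $d$ be a witness for $\bar b$, and add $z$ to $X$. Then (M2) holds by the choice of $\tau$. Also (M1) holds, since for $x_j\notin X$ both $\dist(a_j,c)$ and $\dist(b_j,d)$ exceed $4r-3r=r$.

\smallskip
\emph{Case 2: $\dist(a_i,c)>3r$ for all $i$.}
Let $C$ be the class of $c$. If some $d\in C$ is at distance more than $r$ from every $b_i$, then we make $\{z\}$ a new block and are done. Suppose there is no such $d$. Then the balls of radius $r$ around $b_1,\dots,b_k$ cover $C$. Hence $\dist(b_i,c)\le r$ for some $i$ and, as $C$ can be covered, $c\in P_j$ for some $j$. Let $\tau$ be the conjunction expressing $z\in C\cap P_j$. Formula \eqref{eq:step}, with this $\tau$ and $s=r$, has $x_i$ as its only free variable. It holds at $\bar b$, with witness $c$, hence at $\bar a$. So some vertex of $C\cap P_j$ is within distance $r$ of $a_i$. By \eqref{eq:diam} we get $\dist(a_i,c)\le 3r$, a contradiction.
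\end{proof}

\section{The local normal form}

Two variables can be partitioned in two ways. One block will give the immersive transduction, and two blocks will give the perturbation.

\begin{thm}\label{thm:normal}
For every non-copying transduction $\mathsf T$, there are an immersive transduction $\mathsf T_{\rm imm}$ and a perturbation $\mathsf P$ with $\mathsf T\le\mathsf P\circ\mathsf T_{\rm imm}$.

For every transduction $\mathsf T$, there are a copy operation $\mathsf C$, an immersive transduction $\mathsf T_{\rm imm}$, and a perturbation $\mathsf P$ with $\mathsf T\le\mathsf P\circ\mathsf T_{\rm imm}\circ\mathsf C$.
\end{thm}

\begin{proof}
A transduction is a copy operation followed by a non-copying transduction, so the first statement implies the second.

Let $\mathsf T=\mathsf I\circ\Gamma_\Uu$ with $\mathsf I=(\nu,\eta)$. Let $q$ be the quantifier rank of $\eta(x,y)$, put $r=4^q$, and let $\Phi$ be given by Lemma~\ref{lem:main} for $\eta$. By enlarging $\Phi$, we may assume that it is closed under exchanging $x$ and $y$. The \emph{type} of a pair $(u,v)$ is the set of formulas of $\Phi$ that it satisfies. For $t\subseteq\Phi$, having type $t$ is expressed by an $r$-local formula $\chi_t(x,y)$. The \emph{label} $\lambda(u)$ of a vertex $u$ is the set of formulas of $\Phi$ that have no free variable other than $x$ and hold at $u$. There are at most $m=2^{|\Phi|}$ labels, and the type of $(u,v)$ determines $\lambda(u)$ and $\lambda(v)$.

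Take new colors $M$ and $N_t$ for $t\subseteq\Phi$, and define
\begin{align*}
\theta(x,y)&:=\bigvee_{t\subseteq\Phi}\bigl(N_t(x)\wedge\chi_t(x,y)\bigr),\\
\eta'(x,y)&:=(x\ne y)\wedge(\dist(x,y)\le r)\wedge\theta(x,y)\wedge\theta(y,x).
\end{align*}
The formula $\eta'$ is symmetric, anti-reflexive, and strongly $r$-local. Hence the interpretation $(M(x),\eta')$, preceded by the coloring operation for all the colors introduced so far, is an immersive transduction $\mathsf T_{\rm imm}$. Let $\mathsf P$ be the composition of $3m^2$ subset complementations.

Let $H\in\mathsf T(G)$, say $H=\mathsf I(G^+)$, and expand $G^+$ as in Lemma~\ref{lem:main}. The partitions $\{\{x,y\}\}$ and $\{\{x\},\{y\}\}$ show that, in this expansion,
\begin{itemize}
\item[(a)] the truth of $\eta(u,v)$ depends only on the type of $(u,v)$;
\item[(b)] among pairs with $\dist_G(u,v)>r$, it depends only on $(\lambda(u),\lambda(v))$.
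\end{itemize}
Let $\mathcal F$ be the set of all $(\lambda(u),\lambda(v))$ such that $\dist_G(u,v)>r$ and $\eta(u,v)$ holds. It is symmetric because $\eta$ is. Start from the graph on $V(G)$ whose edges are defined by $\eta$, flip every pair whose labels form a member of $\mathcal F$, and call the result $K$.

By (b), every edge of $K$ joins vertices at distance at most $r$ in $G$. By (a), and since types determine labels, whether distinct vertices $u,v$ are adjacent in $K$ depends only on the type of $(u,v)$. Set $N_t=V(G)$ if some adjacent pair of $K$ has type $t$, and $N_t=\emptyset$ otherwise. Then $\eta'$ defines exactly the edges of $K$. Setting $M=V(H)$, we get $K[V(H)]\in\mathsf T_{\rm imm}(G)$.

Repeating the flips turns $K[V(H)]$ into $H$. To perform them, let $V_\alpha$ be the set of vertices of $H$ with label $\alpha$, and consider each $(\alpha,\beta)\in\mathcal F$ once up to order. If $\alpha=\beta$, complement $V_\alpha$. Otherwise complement $V_\alpha\cup V_\beta$, $V_\alpha$, and $V_\beta$, which flips exactly the pairs between $V_\alpha$ and $V_\beta$. This takes at most $3m^2$ complementations, and any remaining ones are applied to the empty set. Therefore $H\in\mathsf P\circ\mathsf T_{\rm imm}(G)$.
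\end{proof}

\end{document}
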